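# Shortest paths and triangulations in limited workspace: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asano et al. proved two theorems on read-only geometric input. Shortest-path queries in a simple $n$-gon can be answered in $O(n^2/s)$ time with $O(s)$ words of memory, and a plane straight-line graph can be triangulated in $O(n^2)$ time with $O(1)$ words. We give short proofs of both. For shortest paths we use no balanced partition of the polygon. We split its boundary into at most $s$ blocks and record which blocks see each other vertically. By planarity, this table has $O(s)$ entries. A query is then one run of the textbook funnel algorithm. The same proof gives the stronger theorem of Oh and Ahn, which needs no preprocessing.

## 1. Introduction

We use the model of [1]. The input is read-only and the output is a write-only stream. A word holds a coordinate or an index, and a geometric operation on $O(1)$ input points takes constant time. A polygon is given by its vertices in boundary order. The vertices and edges of a graph can be enumerated in $O(n)$ time. As in [1], no three vertices are collinear and no two have the same $x$-coordinate. All our algorithms are deterministic.

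**Theorem 1.** *Let $P$ be a simple $n$-gon and let $s\in\{1,\dots,n\}$. There is a table of $O(s)$ words with which the shortest path between any two points of $P$ can be output in $O(n^2/s)$ time and $O(s)$ workspace. The table can be built*

*(a) in $O(n^2)$ time and $O(s)$ workspace, by brute force; or*

*(b) in $O(n^2/r)$ time and $O(r)$ workspace, for any $r\in\{s,\dots,n\}$.*

**Theorem 2.** *The triangles of a triangulation of a plane straight-line graph with $n$ vertices can be output, each exactly once, in $O(n^2)$ time and $O(1)$ workspace.*

### Previous proofs

Asano, Buchin, Buchin, Korman, Mulzer, Rote and Schulz [1] proved Theorem 2. They also proved Theorem 1 with (a) and the case $r=n$ of (b). They triangulate $P$ repeatedly to obtain a balanced partition. Their query runs the constant-workspace algorithm of [3] inside the pieces, and uses a "long-jump" mode with two further procedures between pieces.

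Har-Peled [13] removed the preprocessing, with expected time $O(n^2/s+n\log s\log^4(n/s))$. He uses corridor decompositions, violator spaces and pseudorandom sequences. Oh and Ahn [15] obtained deterministic time $O(n^2/s)$, which is the case $r=s$ of (b) and the best bound I know. They construct a balanced subdivision in three stages and supply it to the earlier algorithms.

For Theorem 2, the proof in [1] splits the graph into monotone mountains. It then simulates an Euler tour of each mountain's shortest-path tree, with forward, sideways and backward steps. Later time–space trade-offs for triangulation treat monotone polygons [2, 5] and simple polygons [15].

### What is new

The bounds are known. The contribution is a simpler proof, based on three changes.

1. **A planarity count replaces the balanced partition** (Lemma 4). The data structure is just a list of pairs of blocks.
2. **The query is the ordinary funnel algorithm.** Its input is a merge of two walks along the boundary. It needs no tree of subpolygons, no modes, and no other limited-workspace algorithm.
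3. **The triangulation algorithm is the ordinary Graham scan.** Of the three kinds of step in [1], only the backward step is needed.

The two proofs are independent, apart from Lemma 3. They use only textbook facts about planar graphs, vertical decompositions and shortest paths in polygons. The exception is Theorem 1(b), which uses linear-time vertical decomposition in the unrestricted model, as the corresponding results in [1, 15] do.

Several ingredients are borrowed. The funnel algorithm is that of Lee and Preparata [14]. Asano, Mulzer and Wang [4] run it on the vertical decomposition and recover its chains by gift wrapping. Keeping only $O(s)$ funnel edges comes from [1], and Barba et al. [5] develop the recomputation of stack entries in general. Boundary blocks appear in [13, 15], and the batching in (b) is from [15]. The mountain decomposition and its triangulation are classical [9, 11, 12].

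## 2. Recovering an edge of a convex chain

A *convex chain* is the graph of a convex piecewise linear function. Gift wrapping along such a chain can be misled by vertices elsewhere in the input, as Cleve and Mulzer [10] point out. In both of our applications, one line filters these vertices out.

**Lemma 3.** *Let $H$ be a convex chain over an $x$-interval $I$, lying on or above a line $\ell$. Call an input vertex a* candidate *if its $x$-coordinate is in $I$ and it lies on or above $\ell$. Suppose that no candidate lies strictly below $H$. Let $yz$ be an edge of $H$ joining two input vertices, with $y$ left of $z$. Then:*

- *$z$ is the unique candidate $w$ right of $y$ that minimizes the slope of $yw$;*
- *$y$ is the unique candidate $w$ left of $z$ that maximizes the slope of $wz$.*

*Proof.* Both $y$ and $z$ are candidates. By convexity, every candidate lies on or above the line $yz$. By general position, only $y$ and $z$ lie on it. ∎

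So, given $\ell$, $I$ and one endpoint of the edge, we can find the other endpoint by scanning any set of vertices known to contain it. The same holds upside down for concave chains.

## 3. Shortest paths

From each vertex of $P$, shoot a ray in each vertical direction that enters the interior of $P$. The segment up to the first boundary point hit is a *cut*, and that point is its *foot*.

There are at most $2n$ cuts. They divide $P$ into convex *cells*, which are trapezoids or triangles. Each cut separates $P$ and has one cell on each side, so the cells and cuts form the nodes and edges of a tree. This is the usual vertical decomposition. The query never stores it.

### 3.1 The table

Put $t=\lceil n/s\rceil$. Split the vertex sequence into $m=\lceil n/t\rceil\le s$ *blocks* of at most $t$ consecutive vertices. Each edge belongs to the block of its first vertex.

For each block $B$, the table lists the set $N(B)$ of blocks that contain the foot of a cut from a vertex of $B$.

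**Lemma 4.** *The table has at most $7m$ entries. With the table, the cuts at any one vertex can be computed in $O(1)$ extra space. Doing this once for every vertex takes $O(n^2/s)$ time in total.*

*Proof.* The boundary and the cuts form a plane graph whose nodes are the vertices and feet. The nodes in each block form a path. Contracting these paths gives a planar graph on $m$ nodes, so at most $3m$ pairs of distinct blocks are joined by a cut. Hence
$$\sum_B|N(B)|\le 2\cdot 3m+m=7m.$$

For a vertex $v$ of $B$, its two edges tell us which vertical rays enter $P$. For each such ray, take the nearest hit, other than $v$, among the edges of the blocks in $N(B)$. This is the foot. The total time is
$$O\Big(n+\sum_B t\cdot t\,|N(B)|\Big)=O(n+t^2m)=O(n^2/s).\qquad∎$$

**Building the table.** Generate the cuts in the order of their vertices, and append the block of each foot to the current list $N(B)$. To avoid duplicates, remember for each block the last list to which it was appended. This bookkeeping takes $O(n)$ time and $O(s)$ space.

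For (a), find each foot by scanning all $n$ edges.

For (b), we use the following result: *the vertical decomposition of a simple polygon, or of at most two disjoint simple polygonal chains, can be computed in linear time and space* [6, 8] (see also [7]). It gives the edge immediately above and below each vertex.

Split the boundary into $O(n/r)$ chains of at most $r$ edges. For each chain $X$ in turn, decompose $X\cup Y$ for every chain $Y$, and keep the nearest hit above and below each vertex of $X$. This produces all feet in $O((n/r)^2\,r)=O(n^2/r)$ time and $O(r)$ space.

### 3.2 Listing the cuts between $p$ and $q$

Let $p,q$ be the query points. Assume for now that they are interior to $P$ and share no $x$-coordinate with a vertex. Section 3.5 removes this assumption.

Let $C_0,\dots,C_k$ be the tree path from the cell of $p$ to the cell of $q$, and let $g_i$ be the cut between $C_{i-1}$ and $C_i$. We call $g_1,\dots,g_k$ the *gates*. They are exactly the cuts that separate $p$ from $q$.

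**Lemma 5.** *With the table, the gates can be listed in order in $O(n^2/s)$ time and $O(1)$ extra space.*

*Proof.* By one scan, find the boundary points $p^*$ and $q^*$ directly above $p$ and $q$. The segments $pp^*$ and $qq^*$ meet no cut. In particular, if $p^*=q^*$ there are no gates.

Otherwise, the boundary consists of two arcs from $p^*$ to $q^*$, and a cut is a gate exactly when it has one endpoint on each arc. The part of $P$ on the $p$-side of $g_i$ grows with $i$, so the endpoints of $g_1,g_2,\dots$ advance weakly along both arcs. By comparing boundary positions, we can therefore recognize a gate, and order two gates, in constant time.

Walk along each arc, compute the cuts at each vertex, and keep those that are gates. If a vertex has two gates, put them in order. This gives two sorted streams that together contain every gate once. Merge them on the fly. Each vertex is processed once, so Lemma 4 gives the time bound. ∎

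### 3.3 Corridors and the funnel algorithm

Let $y\in C_i$ and $z\in C_j$, with $i\le j$. Every path in $P$ from $y$ to $z$ meets $g_{i+1},\dots,g_j$ in this order. Conversely, by convexity of the cells, every polygonal path $y,y_{i+1},\dots,y_j,z$ with $y_h\in g_h$ lies in $P$. Therefore:

> (∗) The shortest such polygonal path is the shortest path from $y$ to $z$ in $P$.

Suppose two consecutive gates lie on one vertical line. Then they are the upward and downward cuts of a single vertex $v$. Every segment from one to the other contains $v$, so the shortest $p$–$q$ path passes through $v$. Replace each such pair of gates by the point $v$. This requires looking only one gate ahead.

These points split the problem into independent *corridors*, which we solve in turn. A corridor consists of a start point, a sequence of gates, and an end point. If it has no gates, we output one segment. Otherwise, its consecutive members have different $x$-coordinates, and the two cells at each gate lie on opposite sides of it. Hence the $x$-coordinates along the corridor are strictly monotone. By symmetry, assume that they increase.

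We run the funnel algorithm [14] on the corridor. It maintains an *apex* $a$, which is the end of the path $W$ output so far. It also maintains two chains $U$ and $D$ that run rightward from $a$. Initially all of these are the start point.

> **To insert a point $w$ into $U$:**
>
> 1. While $U$ has an edge and $w$ is on or below the line of its last edge, delete that edge.
> 2. If $U$ has no edge: while $D$ has an edge and $w$ is on or below the line of its first edge, remove that edge from $D$, output it, and make its right endpoint the apex.
> 3. Append $w$ to $U$.

Insertion into $D$ is the same upside down. There is one *round* per gate: insert its top into $U$, then its bottom into $D$. In a final round, insert the end point into $U$ and output $U$.

The following invariant is standard. The appendix verifies it for these tie-breaking rules.

**Fact 6.** *After the round for a gate $g$, the chain $U$ turns strictly upward at each inner corner, and $D$ turns strictly downward. The first edge of $U$ has larger slope than that of $D$. The concatenations $WU$ and $WD$ are the shortest paths from the start, through the earlier gates, to the top and bottom of $g$. The final output is the shortest path through the corridor.*

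Each insertion creates one edge, and each edge is removed at most once. So, over all corridors, the algorithm makes $O(n)$ accesses to its chains. Each access concerns a first or last edge.

### 3.4 Storing the funnel

**Lemma 7.** *The chains can be kept in $O(s)$ words with $O(t)$ time per access.*

*Proof.* Call a chain edge *local* if it joins two vertices of the same block. Represent each chain by its two endpoints and a double-ended queue of its edges. At the end of each gate's round, discard those newly created edges that are local.

*Space.* Consider the end of the round for a gate $g$. By Fact 6 and (∗), $WU$ is a shortest path in $P$. Such a path turns only at vertices, so the inner corners of $U$ are vertices of $P$.

These corners are also tops of gates. The gates are crossed from left to right, so their tops all lie on the clockwise arc from $p^*$ to $q^*$, in order. Along this arc the block changes at most $m$ times. Allowing for its first and last edges, $U$ has at most $m+2$ non-local edges. The same holds for $D$. During a round, at most two more edges are stored.

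*Time.* At the end of the round for $g$, before discarding edges, record two things:

- the $x$-interval $I$ from $a$ to $g$;
- the line $\ell$ through $a$ whose slope is the average of the first slopes of $U$ and $D$.

To the right of $a$, the line $\ell$ runs strictly between $D$ and $U$. Both chains pass through the same gates and convex cells, so every point strictly between them is interior to $P$ and is not a vertex. Thus $U,\ell,I$ satisfy the hypothesis of Lemma 3, and so do $D,\ell,I$ upside down.

Suppose the next round needs the edge at an endpoint $v$ of a chain. If this edge is not at the corresponding end of the queue, then it is local, and it belonged to the chain when $\ell$ and $I$ were recorded. By Lemma 3, one scan of the block of $v$ finds its other endpoint. ∎

### 3.5 Proof of Theorem 1

Section 3.1 builds the table. For a query, feed the gates from Lemma 5 to the funnel algorithm, and store the funnel as in Lemma 7. The workspace is $O(s)$, and the time is $O(n^2/s+nt)=O(n^2/s)$.

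For arbitrary $p,q\in P$, first move each point into the interior by a symbolic amount $\varepsilon>0$, in a non-vertical direction. Every test is then the sign of a constant-degree polynomial in $\varepsilon$, and still takes constant time. The shortest-path distance changes by $O(\varepsilon)$, so setting $\varepsilon=0$ in the output gives a shortest $p$–$q$ path. Repeated or collinear output points can be suppressed with a constant-size buffer. ∎

## 4. Triangulation: proof of Theorem 2

Let $G$ be the input graph, and let $\bar G$ be $G$ together with its convex hull edges. We enumerate the edges of $\bar G$ in $O(n^2)$ time and $O(1)$ space. First list the edges of $G$. Then find the hull edges by gift wrapping, and use a scan to skip those already in $G$.

**Mountains.** Consider the vertical decomposition of $\bar G$ inside the hull. It has $O(n)$ trapezoids. Each has exactly one vertex on its left side and one on its right side, where a side may be a single point. The segment joining these two vertices splits the trapezoid into a lower and an upper part, either of which may be degenerate.

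Fix an edge $e=ab$ of $\bar G$, with $a$ left of $b$, that is not on the upper hull. The segments of the trapezoids standing on $e$ form an $x$-monotone path $a=w_0,w_1,\dots,w_k=b$. Their lower parts fill the region between $e$ and this path, which we call the *mountain above $e$*. Mountains below edges are defined symmetrically, using upper parts.

Each part belongs to exactly one mountain, so the mountains tile the hull. Their interiors avoid $\bar G$, and the only vertices in the mountain above $e$ are the $w_j$. It suffices to triangulate this mountain. Let $\ell$ be the line through $e$. We use two operations, each taking $O(n)$ time and $O(1)$ space.

- **next$(u)$.** Find the lowest edge $f$ of $G$ that lies above $e$ just to the right of $x(u)$. Return the leftmost vertex right of $u$ that is on or above $\ell$ and, if $f$ exists, on or below the line of $f$.
- **prev$(u)$.** Among the vertices $y$ on or above $\ell$ with $x(a)\le x(y)<x(u)$, return the one that maximizes the slope of $yu$.

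The trapezoid on $e$ just right of $w_j$ has top edge $f$. If $f$ does not exist, its top is a hull edge, whose line has no vertex above it. In both cases next$(w_j)=w_{j+1}$.

Let $H_j$ be the lower convex hull of $w_0,\dots,w_j$. A vertex in its $x$-range that is on or above $\ell$ is on or above the path, and hence on or above $H_j$. By Lemma 3, prev$(u)$ is the predecessor of $u$ on $H_j$, for every vertex $u\ne a$ of $H_j$.

So Graham's scan needs no stack:

```
u := a
while u ≠ b:
    w := next(u)
    while u ≠ a and w lies below the line through prev(u) and u:
        output the triangle (prev(u), u, w)
        u := prev(u)
    u := w
```

After $j$ outer iterations, the output triangles tile the region between $w_0,\dots,w_j$ and $H_j$. Indeed, the next iteration joins $w_{j+1}$ to exactly those edges of $H_j$ that leave the hull, and these triangles tile the added region. Since $H_k=e$, the whole mountain is eventually tiled.

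Run this procedure above every edge of $\bar G$, and upside down below every edge. On the outer side of a hull edge, next$(a)=b$ and nothing is output. The triangles tile the hull, have input vertices as corners, and have interiors disjoint from $G$. Since no three vertices are collinear, they form a triangulation of $G$.

We spend $O(n)$ time per edge, per trapezoid and per triangle. There are $O(n)$ of each, so the total time is $O(n^2)$. The workspace is constant. ∎

## Appendix: verification of Fact 6

This is the classical argument, and it does not involve workspace.

Call an $x$-monotone polygonal path *taut* if it meets every gate of the corridor in its $x$-range, turns upward only at tops, and turns downward only at bottoms. For fixed endpoints, length is a convex function of the heights at the gates. Tautness is exactly the first-order condition for a minimum, so taut paths are shortest.

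Treat the end point as a top. We claim that the following hold after every insertion.

1. $U$ is the lower hull of $a$ and the inserted tops right of $a$. Likewise, $D$ is the upper hull of $a$ and the inserted bottoms right of $a$.
2. Some line through $a$ has $U\setminus\{a\}$ strictly above it and $D\setminus\{a\}$ strictly below it.
3. $W$ is taut. If $a$ is a bottom, the last slope of $W$ is at least the first slope of $U$. If $a$ is a top, it is at most the first slope of $D$.

At the end of a round, these conditions make $WU$ and $WD$ taut, which gives Fact 6. They hold initially.

The apex stays strictly left of the inserted point, because the bottom of a gate is strictly below the line of an edge ending at its top. By symmetry, consider inserting $w$ into $U$.

*The apex does not move.* The insertion is then a step of Graham's scan, so (1) holds. The first edge of $U$ changes only by becoming $aw$. Its slope does not increase, which preserves (3). The stopping rule of step 2 gives (2).

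*The apex moves along $D$ to $a'$.* The extended path $W$ is taut, by the old conditions (1)–(3). Let $\lambda$ be the line of its last edge. The point $w$ is on or below $\lambda$, which gives (3). To the right of $a'$, the line $\lambda$ is below the old separating line. So all earlier tops there lie above $a'w$, which gives (1). The stopping rule again gives (2). ∎
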